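# Generic Pseudo-Holomorphic Hamiltonian Systems and Holomorphic Kähler Orbits: Two Short Proofs

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

When a structure from symplectic geometry is complexified, one has to decide whether the resulting almost complex structures are integrable. Wagner's thesis [W2] meets this question in each of its two parts, and each part leads to a main theorem:

1. Hamiltonian systems on almost complex manifolds are generically non-integrable.
2. Coadjoint orbits of complex reductive groups that meet the compact real form are holomorphic Kähler manifolds.

We give short proofs of both theorems, each based on one explicit formula. The first proof also settles real dimension four, which [W2] leaves open.

### Genericity of PHHSs

A **pseudo-holomorphic symplectic manifold** (PHSM) is a triple $(X,J;\Omega_R)$ consisting of a symplectic manifold $(X,\Omega_R)$ and an almost complex structure with $\Omega_R(J\cdot,J\cdot)=-\Omega_R$. Together with a smooth real function $\mathcal H_R$ for which $d\mathcal H_R\circ J$ is exact, it forms a **pseudo-holomorphic Hamiltonian system** (PHHS).

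Those with integrable $J$ are the holomorphic symplectic manifolds (HSMs) and holomorphic Hamiltonian systems (HHSs), described by their real parts. The others are called **proper**. A **proper deformation** is a smooth family of structures of the given kind, indexed by $\varepsilon\in\mathbb R$, which equals the given one at $\varepsilon=0$ and is non-integrable for all $\varepsilon\neq0$.

**Theorem A** (Proper PHHSs are generic). Let $X$ be a smooth manifold.

1. For $\dim_{\mathbb R}X=2$, all almost complex structures on $X$ are integrable.
2. For $\dim_{\mathbb R}X\geq4$, every complex structure and every HSM structure on $X$ has a proper deformation. The non-integrable structures are open and dense among the almost complex structures, and likewise among the PHSM structures.
3. For $\dim_{\mathbb R}X\geq4$, every HHS on $X$ has a proper deformation that fixes $\Omega_R$ and the complex Hamiltonian. The proper PHHSs are open and dense among all PHHSs on $X$.

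We use the compact-open $C^k$-topology for any $1\leq k\leq\infty$. Remark 2.4 treats $k=0$.

In [W1] and [W2, Section 2.3], statement 3 is proved for $\dim_{\mathbb R}X>4$. That proof brings the system into a normal form using the holomorphic Darboux theorem. It then alters $J$ in coordinates on which the Hamiltonian does not depend, and detects non-integrability through the form $\Omega_R(J\cdot,\cdot)$. We keep the idea of a local alteration, but shear $J$ along the Hamiltonian vector field. This needs no normal form and no spare dimensions. The shear is a non-closed relative of Verbitsky's degenerate twistor deformation [V], [BDV] (cf. Remark 2.3).

### Holomorphic Kähler Structure of Coadjoint Orbits

A **semi-Kähler manifold** $(X,\omega,J)$ carries a symplectic form and a complex structure with $\omega(J\cdot,J\cdot)=\omega$. Following [W2], a second complex structure $I$ makes it **holomorphic semi-Kähler** if:

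- $IJ=JI$ and $\omega(I\cdot,I\cdot)=-\omega$;
- the form $\Omega:=\omega-i\omega(I\cdot,\cdot)$ and the section $J$ of $\operatorname{End}(T^{(1,0)}_IX)$ are $I$-holomorphic.

A **real structure** is a smooth involution that preserves $\omega$ and $J$ and reverses $I$. The manifold is **holomorphic Kähler** if it has a real structure whose fixed point set is non-empty and on which $\omega(\cdot,J\cdot)$ restricts to a Riemannian metric.

Scalar products are non-degenerate, but may be indefinite. An element $w$ of a real Lie algebra $\mathfrak g$ is **skew-symmetric** if $\operatorname{ad}_w$ is diagonalizable on $\mathfrak g\otimes_{\mathbb R}\mathbb C$ with spectrum in $i\mathbb R$. A **nice real form** of a complex Lie group is the fixed group of an antiholomorphic involutive automorphism, provided it meets every connected component. The group is **reductive** if it has a compact nice real form.

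**Theorem B** (Kähler structures on adjoint orbits). Let $\mathcal O\subset\mathfrak g$ be the adjoint orbit of a Lie group $G$ through $w$.

1. Suppose that $w$ is skew-symmetric and that $\langle\cdot,\cdot\rangle$ is an $\operatorname{Ad}$-invariant scalar product on $\mathfrak g$. Then the canonical almost complex structure $J$ (cf. Section 3) and the Kirillov–Kostant–Souriau form
$$\omega_x([u,x],[v,x]):=\langle x,[u,v]\rangle$$
make $\mathcal O$ a $G$-invariant semi-Kähler manifold. It is Kähler if $\langle\cdot,\cdot\rangle$ is positive definite.
2. If, in addition, $G$ is complex with complex structure $I$ on $\mathfrak g$, then $(\mathcal O,\omega,J,I)$ is a $G$-invariant holomorphic semi-Kähler manifold.
3. Suppose that $G$ is complex with nice real form $G_{\mathbb R}=\operatorname{Fix}\sigma$, that $w$ is a skew-symmetric element of $\mathfrak g_{\mathbb R}$, and that $\langle\cdot,\cdot\rangle_{\mathbb R}$ is a $G_{\mathbb R}$-invariant scalar product on $\mathfrak g_{\mathbb R}$. Then statements 1 and 2 apply to the real part of its complex bilinear extension, and $d\sigma_e|_{\mathcal O}$ is a real structure. If $\langle\cdot,\cdot\rangle_{\mathbb R}$ is positive definite, $\mathcal O$ is holomorphic Kähler.

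**Corollary C** (Orbits of complex reductive groups). Let $G$ be complex reductive with compact real form $G_{\mathbb R}$, and let $\mathfrak g_{\mathbb R}^*\subset\mathfrak g^*$ be the annihilator of $I\mathfrak g_{\mathbb R}$. Adjoint orbits meeting $\mathfrak g_{\mathbb R}$ and coadjoint orbits meeting $\mathfrak g^*_{\mathbb R}$ carry $G$-invariant holomorphic Kähler structures. On the former $J$ is the canonical structure, on the latter $\omega=\omega_{\mathrm{KKS}}$, and on both $I$ is induced by $G$.

These are the results of [W2, Sections 3.2 and 3.3]. Statement 1 is classical for compact groups [Bo], [Be, Chapter 8] and for reductive groups (cf. [DG]). Barbieri and Galasso [BG] prove it under weaker spectral assumptions and define $J$ by functional calculus. Our polynomial description of $J$ is the same device.

The main difficulty is integrability. In [W2], $J$ is extended off the orbit, its Nijenhuis tensor is computed, and the Newlander–Nirenberg theorem is applied. The integrability of $I$ and the holomorphicity of $J$ are treated separately. Another classical route embeds the orbit into a flag manifold of a complexified group (cf. [Wo]).

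We instead write down a chart by intersecting two affine subspaces. Both $I$ and $J$ are constant in it, so the inverse function theorem settles all three points together. The chart is extracted from the classical Borel embedding and is akin to the coordinates in [BH], but it needs neither a complexified group nor structure theory.

### Structural Remarks

Sections 2 and 3 are independent, and neither uses a result of [W1] or [W2]. In Section 2, "integrable" means that the Nijenhuis tensor vanishes. By the Newlander–Nirenberg theorem [NN], a smooth almost complex structure has this property exactly if it comes from a holomorphic atlas. Section 3 produces the atlas directly.

## 2 Deformation of Holomorphic Hamiltonian Systems

We first build the shear on an almost complex manifold and then adapt it to $\Omega_R$ and $\mathcal H_R$. Our convention for the Nijenhuis tensor is
$$N_J(V,W):=[JV,JW]-J[JV,W]-J[V,JW]-[V,W].$$

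### Shearing an Almost Complex Structure

**Lemma 2.1** (Shear). Let $(X,J)$ be an almost complex manifold. Let $\alpha$ be a $1$-form and $V$ a vector field on a non-empty open set $U$, both nowhere zero, with $\alpha(V)=\alpha(JV)=0$. Define
$$Su:=\alpha(u)\,JV-\alpha(Ju)\,V.$$
For every $f\in C_c^\infty(U)$ and $\varepsilon\in\mathbb R$, the tensor $J^\varepsilon:=J+\varepsilon fS$ is an almost complex structure on $X$. Given $p\in U$, one can choose $f$ and a vector field $W$ such that
$$N_{J^\varepsilon}(V,W)_p=N_J(V,W)_p+\varepsilon V_p\qquad\forall\varepsilon\in\mathbb R.\tag{1}$$

*Proof.* The operator $S$ annihilates $V$ and $JV$, which span its image. Hence $S^2=0$. Moreover,
$$SJu=\alpha(Ju)\,JV+\alpha(u)\,V=-JSu.$$
Therefore $(J^\varepsilon)^2=J^2=-1$.

Choose $f$ with $f(p)=0$, $df_p(V)=1$ and $df_p(JV)=0$. Since $\alpha_p$ and $\alpha_p\circ J$ are linearly independent, there is a vector field $W$ with $\alpha(W)=1$ and $\alpha(JW)=0$ at $p$. Then $(SW)_p=JV_p$.

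We have $J^\varepsilon V=JV$ and $J^\varepsilon W=JW+\varepsilon fSW$ on $U$, and $J^\varepsilon_p=J_p$. At $p$, the Leibniz rule thus gives
$$N_{J^\varepsilon}(V,W)-N_J(V,W)=\varepsilon\,df(JV)\,SW-\varepsilon\,df(V)\,JSW=\varepsilon V.\qquad\square$$

### Deforming HHSs by Proper PHHSs

**Proposition 2.2** (Local deformation). Let $\dim_{\mathbb R}X\geq4$, and let $J$ be an almost complex structure on $X$, possibly part of a PHSM or a PHHS. Inside any non-empty open set $U$ there is a shear $J^\varepsilon$ satisfying (1) such that replacing $J$ by $J^\varepsilon$ gives a structure of the same kind for all $\varepsilon$. For a PHHS, one also has $d\mathcal H_R\circ J^\varepsilon=d\mathcal H_R\circ J$.

*Proof.* We shrink $U$ as needed.

**Almost complex structures.** Take any nowhere vanishing $\alpha$. The bundle $\ker\alpha\cap\ker(\alpha\circ J)$ has rank $\dim_{\mathbb R}X-2>0$. Let $V$ be a nowhere vanishing local section and apply Lemma 2.1.

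**PHSMs.** For an almost complex structure $J$, the condition $\Omega_R(J\cdot,J\cdot)=-\Omega_R$ says that the bilinear form $\Omega_R(J\cdot,\cdot)$ is skew. Take any nowhere vanishing $\alpha$ and define $V$ by $\Omega_R(V,\cdot)=-\alpha$. Then $\Omega_R(JV,\cdot)=-\alpha\circ J$. Evaluating both identities on $V$ gives $\alpha(V)=\alpha(JV)=0$, so Lemma 2.1 applies. Furthermore,
$$\Omega_R(Su,v)=\alpha(Ju)\,\alpha(v)-\alpha(u)\,\alpha(Jv)\tag{2}$$
is skew in $u$ and $v$. Hence $\Omega_R(J^\varepsilon\cdot,\cdot)$ is skew, and $(X,J^\varepsilon;\Omega_R)$ is a PHSM.

**PHHSs.** If $d\mathcal H_R$ vanishes identically on $U$, use the previous step with any $\alpha$. Otherwise, shrink $U$ until $d\mathcal H_R$ has no zeros there, and use it with $\alpha=d\mathcal H_R$. In both cases $d\mathcal H_R\circ S=0$. Thus $d\mathcal H_R\circ J^\varepsilon=d\mathcal H_R\circ J$ on all of $X$, and this form is exact. $\square$

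*Proof of Theorem A.* The identities $N_J(V,V)=N_J(V,JV)=0$ always hold, so $N_J=0$ in dimension two.

Now let $\dim_{\mathbb R}X\geq4$. If $J$ is integrable, (1) shows that the family from Proposition 2.2 is a proper deformation. The imaginary part of the Hamiltonian is a primitive of $-d\mathcal H_R\circ J$, so it can be kept fixed. Since $J^\varepsilon\to J$ as $\varepsilon\to0$, the non-integrable structures are dense in each of the three spaces. They are open because $N_J$ at a point depends continuously on the $1$-jet of $J$ at that point. $\square$

**Remark 2.3** (Degenerate twistor deformations). Write $\Omega^\varepsilon:=\Omega_R-i\Omega_R(J^\varepsilon\cdot,\cdot)$ and let $\mathcal H$ be the complex Hamiltonian. For $\alpha=d\mathcal H_R$, equation (2) becomes
$$\Omega^\varepsilon=\Omega^0+\tfrac12\,\varepsilon f\,d\mathcal H\wedge d\overline{\mathcal H}.$$
In [V] and [BDV], a closed form pulled back from the base of a Lagrangian fibration is added to $\Omega^0$, and integrability survives. Here $f$ varies along the level sets of $\mathcal H$, which destroys it.

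**Remark 2.4** (The $C^0$-topology). In [W2], "generic" means that the complement is meager. This conclusion also holds for $k=0$. Fix a closed coordinate ball $B$, and let $Z_m$ be the set of integrable structures with $\|J\|_{C^2(B)}\leq m$. By the Arzelà–Ascoli theorem, $N_J|_B=0$ for every structure in the $C^0$-closure of $Z_m$. Proposition 2.2, applied inside $B$, shows that this closure has empty interior. Hence $\bigcup_m Z_m$ is meager.

## 3 Holomorphic Kähler Structure of Coadjoint Orbits

Until the application at the end, $\mathcal O$ denotes the orbit of a skew-symmetric element. It carries its manifold structure as a homogeneous space, so it is immersed in $\mathfrak g$ with $T_x\mathcal O=\operatorname{im}\operatorname{ad}_x$. We set $\mathfrak g_{\mathbb C}:=\mathfrak g\otimes_{\mathbb R}\mathbb C$, also when $\mathfrak g$ already has a complex structure $I$. In that case $I$ is extended $\mathbb C$-linearly and must be distinguished from the scalar $i$.

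### Complex Structure $J$ of Adjoint Orbits

The operators $\operatorname{ad}_x$, $x\in\mathcal O$, are conjugate, so they are diagonalizable with a common spectrum. Let $\mathfrak g_\mu(x):=\ker(\operatorname{ad}_x-i\mu)\subset\mathfrak g_{\mathbb C}$ and
$$\mathfrak n_x:=\bigoplus_{\mu>0}\mathfrak g_\mu(x),\qquad\mathfrak p_x:=\bigoplus_{\mu\leq0}\mathfrak g_\mu(x).$$
The Jacobi identity gives $[\mathfrak g_\lambda(x),\mathfrak g_\mu(x)]\subset\mathfrak g_{\lambda+\mu}(x)$. Thus $\mathfrak p_x$ is a subalgebra. It contains $x$ and $\overline{\mathfrak n}_x$.

The **canonical almost complex structure** $J_x$ acts on $T_x\mathcal O\otimes\mathbb C=\mathfrak n_x\oplus\overline{\mathfrak n}_x$ by $i$ on the first summand and by $-i$ on the second. Pick a real polynomial $Q$ with $Q(-\mu^2)=1/\mu$ for each eigenvalue $i\mu$ with $\mu>0$. On $T_x\mathcal O$, the operator $R_x:=Q(\operatorname{ad}_x^2)$ is diagonalizable with positive eigenvalues, and
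$$J_x=R_x\operatorname{ad}_x,\qquad\operatorname{ad}_x^{-1}=-J_xR_x.\tag{3}$$
So $J_x$ is a fixed real polynomial in $\operatorname{ad}_x$. In particular, $J$ is smooth and $G$-invariant.

**Lemma 3.1** (Holomorphic charts). Fix any $w\in\mathcal O$. For $x\in\mathcal O$ near $w$, there is exactly one $z(x)\in\mathfrak n_w$ with
$$w+z(x)\in\mathfrak p_x.$$
Near $w$, the map $z$ is a chart with $dz\circ J=i\,dz$. If $G$ is complex, then also $dz\circ I=I\circ dz$.

*Proof.* The spaces $\mathfrak p_x$ vary smoothly, since $\mathfrak p_{\operatorname{Ad}(g)x}=\operatorname{Ad}(g)\mathfrak p_x$. Hence $\mathfrak g_{\mathbb C}=\mathfrak n_w\oplus\mathfrak p_x$ for $x$ near $w$. Let $\pi_x$ be the projection onto $\mathfrak n_w$ along $\mathfrak p_x$. Then $z(x)=-\pi_xw$ is the unique solution. It is smooth, and $z(w)=0$.

For $u\in\mathfrak g$ and $x_t:=\operatorname{Ad}(\exp tu)x$, the defining property of $z$ gives
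$$\operatorname{Ad}(\exp(-tu))\bigl(w+z(x_t)\bigr)\in\mathfrak p_x.$$
Differentiating at $t=0$ and applying $\pi_x$ yields
$$dz_x([u,x])=\pi_x\,[u,\,w+z(x)].\tag{4}$$
By $\mathbb C$-linear extension, (4) holds for all $u\in\mathfrak g_{\mathbb C}$. We read off the three claims.

- Every vector in $\overline{\mathfrak n}_x$ has the form $[u,x]$ with $u\in\mathfrak p_x$. For such $u$, the right side of (4) vanishes, because $\mathfrak p_x$ is a subalgebra containing $w+z(x)$. So $dz_x$ annihilates the $(0,1)$-vectors, which means $dz\circ J=i\,dz$.
- At $x=w$, equation (4) says that $dz_w$ is the restriction of $\pi_w$. It therefore sends $\xi+\bar\xi\in T_w\mathcal O$ to $\xi\in\mathfrak n_w$ and is bijective. By the inverse function theorem, $z$ is a chart near $w$.
- If $G$ is complex, $I$ commutes with $\operatorname{ad}_x$ and $\operatorname{ad}_w$. It thus preserves $T_x\mathcal O$, $\mathfrak p_x$ and $\mathfrak n_w$, and commutes with $\pi_x$. Replacing $u$ by $Iu$ in (4) gives $dz\circ I=I\circ dz$. $\square$

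**Example 3.2** (The sphere). For the unit sphere in $(\mathbb R^3,\times)$ and $w=e_3$, one finds $z(x)=\frac{x_1+ix_2}{1+x_3}(e_1-ie_2)$. This is the stereographic projection.

### Semi-Kähler Structure

*Proof of Theorem B, statement 1.* The charts of Lemma 3.1 form a holomorphic atlas for $J$.

Invariance of the scalar product makes $\operatorname{ad}_x$ skew-adjoint and gives $\langle x,[u,v]\rangle=\langle[x,u],v\rangle$. This expression is skew in $u,v$ and depends on $u$ only through $[x,u]$. So $\omega$ is a well-defined $G$-invariant $2$-form. By (3), $R_x$ is self-adjoint, $J_x$ is skew-adjoint, the two commute, and
$$\omega_x(\xi,\eta)=\langle\xi,\operatorname{ad}_x^{-1}\eta\rangle=\langle J_x\xi,R_x\eta\rangle,\qquad\omega_x(\xi,J_x\eta)=\langle\xi,R_x\eta\rangle.\tag{5}$$
Hence $\omega$ is smooth and $\omega(J\cdot,J\cdot)=\omega$. It is non-degenerate, because $\mathfrak g=\ker\operatorname{ad}_x\oplus T_x\mathcal O$ is an orthogonal splitting. If the scalar product is positive definite, then so is $\omega(\cdot,J\cdot)$ by (5).

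Finally, the vector fields $X_u(x):=[u,x]$ span $T\mathcal O$, preserve $\omega$, and satisfy $\iota_{X_u}\omega=d\langle\cdot,u\rangle$. Cartan's formula gives $\iota_{X_u}d\omega=0$ for all $u$, so $d\omega=0$. $\square$

### Holomorphic Semi-Kähler Structure

*Proof of Theorem B, statement 2.* The tensor $I$ is $G$-invariant, since it commutes with each $\operatorname{Ad}(g)$. In the charts of Lemma 3.1, $I$ and $J$ are constant and commute. So these charts are holomorphic for $I$ as well, and $J$ is an $I$-holomorphic tensor.

The identity $[Iu,Iv]=-[u,v]$ gives $\omega(I\cdot,I\cdot)=-\omega$. Thus $\Omega$ has type $(2,0)$ with respect to $I$. The $(2,1)$-component of $0=2\,d\omega=d\Omega+d\overline\Omega$ is $\bar\partial\Omega$, so $\Omega$ is holomorphic. $\square$

### Application: Complex Reductive Groups

*Proof of Theorem B, statement 3.* We have $\mathfrak g=\mathfrak g_{\mathbb R}\oplus I\mathfrak g_{\mathbb R}$. On $\mathfrak g$, the operator $\operatorname{ad}_w$ consists of two copies of its restriction to $\mathfrak g_{\mathbb R}$, so $w$ is skew-symmetric in $\mathfrak g$.

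Let $B$ be the complex bilinear extension of $\langle\cdot,\cdot\rangle_{\mathbb R}$ to $(\mathfrak g,I)$. It is non-degenerate and $G_{\mathbb R}$-invariant. The identity $B([a,u],v)+B(u,[a,v])=0$ is complex trilinear, so it extends from $\mathfrak g_{\mathbb R}$ to $\mathfrak g$. Hence $B$ is also invariant under the identity component $G^0$, and therefore under $G=G_{\mathbb R}G^0$. Statements 1 and 2 now apply to $\langle\cdot,\cdot\rangle:=\operatorname{Re}B$.

The conjugation $\tau:=d\sigma_e$ preserves the bracket and $\langle\cdot,\cdot\rangle$, and anticommutes with $I$. Because $\tau(\operatorname{Ad}(g)w)=\operatorname{Ad}(\sigma(g))w$, it restricts to a smooth involution of $\mathcal O$. It preserves $\omega$ by the definition of $\omega$, and $J$ by (3). So it is a real structure.

Its fixed point set is the submanifold $M=\mathcal O\cap\mathfrak g_{\mathbb R}$, which contains $w$. For $x\in M$, the space $T_xM=T_x\mathcal O\cap\mathfrak g_{\mathbb R}$ is preserved by $R_x$, which is self-adjoint with positive eigenvalues. If $\langle\cdot,\cdot\rangle_{\mathbb R}$ is positive definite, (5) shows that $\omega(\cdot,J\cdot)$ is positive definite on $T_xM$. $\square$

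*Proof of Corollary C.* Averaging over $G_{\mathbb R}$ produces an invariant positive definite scalar product on $\mathfrak g_{\mathbb R}$. By the spectral theorem, every element of $\mathfrak g_{\mathbb R}$ is then skew-symmetric. Statement 3 of Theorem B settles the adjoint case.

The equivariant isomorphism $b(x):=\langle x,\cdot\rangle$ maps $\mathfrak g_{\mathbb R}=(I\mathfrak g_{\mathbb R})^\perp$ onto $\mathfrak g^*_{\mathbb R}$. It therefore transports the structure to every coadjoint orbit meeting $\mathfrak g_{\mathbb R}^*$. With $\beta=b(x)$, it sends $[u,x]$ to the fundamental vector $-\beta\circ\operatorname{ad}_u$. So $\omega$ becomes $\omega_{\mathrm{KKS}}$, whose value on two such vectors is $\beta([u,v])$. It also sends $I[u,x]=[Iu,x]$ to $-\beta\circ\operatorname{ad}_u\circ I$. So $I$ becomes the canonical complex structure $\gamma\mapsto\gamma\circ I$ of $\mathfrak g^*$. $\square$

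## 4 Outlook

For semisimple $G$, Corollary C and the hyperkähler structures of Kronheimer [Kr] and Kovalev [Ko] together form what [W2] calls Kähler duality. The thesis conjectures that this duality arises by reduction from double cotangent bundles. We have not addressed that conjecture, though the explicit charts of Lemma 3.1 may help to test it.
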